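\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\S{\mathcal{S}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\rk{\operatorname{rank}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\curl{\operatorname{curl}}
\def\pr{\operatorname{pr}}
\def\wed#1{{\textstyle\bigwedge^2}{#1}}
\def\gen#1{\langle{#1}\rangle}

\begin{document}

\title[Lattices of minimal rank]{Lattices of minimal rank associated with\\ generic division algebras}
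\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{n-1}$ be the root lattice of the symmetric group $\S_n$. Le Bruyn asked for lattices of small rank that are equivalent to $A_{n-1}^{\otimes2}$ in the sense of Colliot-Th\'el\`ene and Sansuc, and Lemire and Lorenz showed that $\wed{A_{n-1}}$ is one when $n$ is odd. We determine the least possible rank for every $n$. It is $0$ for $n\le3$, $n-1$ for $4\le n\le7$, $\binom{n-1}{2}$ for odd $n\ge9$, and $n^2-3n+1$ for even $n\ge8$. For odd $n\ge9$, the exterior square is the only lattice of minimal rank. We also show that $A_{n-1}^{\otimes2}$ is equivalent to the weight lattice $A_{n-1}^*$ exactly when $n\le7$.
\end{abstract}

\maketitle

\section*{Introduction}

By work of Procesi and Formanek \cite{Fo}, the center of the generic division algebra of degree $n$ over a field $k$ is stably isomorphic to the multiplicative invariant field $k(M)^{\S_n}$ of any faithful $\S_n$-lattice $M\sim A_{n-1}^{\otimes2}$. Here $A_{n-1}$ is the root lattice and $\sim$ is the equivalence of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, recalled in (\ref{equiv}). The ``Representation Question'' in Le Bruyn's survey \cite{LeB} asks for such lattices $M$ of low rank. This article computes
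$$
r(n)=\min\{\rk M\mid M\sim A_{n-1}^{\otimes2}\}
$$
for all $n\ge2$.

Earlier work gives upper bounds. Formanek \cite{Fo}, \cite{Fo2} found the equivalences $A_2^{\otimes2}\sim0$ and $A_3^{\otimes2}\sim A_3^*\otimes\Z^-$, where $\Z^-$ is the sign lattice. Bessenrodt and Le Bruyn \cite{BL} proved that $A_{n-1}^{\otimes2}\sim A_{n-1}^*$ holds for $n=5,7$ and for no larger prime; see also Beneish \cite{B}. Belmans \cite{Be} recently used an explicit form of the case $n=5$ to prove rationality of the center in degree $5$. Lemire and Lorenz \cite{LL} proved that
\begin{equation}\label{E:LL}
A_{n-1}^{\otimes2}\sim\wed{A_{n-1}}\qquad(n\text{ odd})
\end{equation}
and that this fails for even $n\ge6$. For even $n$ one has the elementary bound $r(n)\le n^2-3n+1$, familiar from work on essential dimension \cite{Le}. In the other direction, $r(n)>0$ for $n\ge4$, by \cite{BL}, \cite{CK} and \cite{LL}.

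\begin{main}
The values of $r(n)$, and lattices attaining them, are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$n$ & $r(n)$ & \textnormal{lattice}\\ \hline\hline
$2,3$ & $0$ & $0$\\ \hline
$4,5,6,7$ & $n-1$ & $A_{n-1}^*$\\ \hline
$\ge9$, \textnormal{odd} & $\binom{n-1}{2}$ & $\wed{A_{n-1}}$\\ \hline
$\ge8$, \textnormal{even} & $n^2-3n+1$ & $\Ker(\operatorname{diag}:A_{n-1}^{\otimes2}\to\Z^n)$\\ \hline
\end{tabular}
\end{center}
Moreover:
\begin{enumerate}
\item[\textnormal{(i)}] For odd $n\ge9$, every lattice $M\sim A_{n-1}^{\otimes2}$ of rank $r(n)$ is isomorphic to $\wed{A_{n-1}}$.
\item[\textnormal{(ii)}] $A_{n-1}^{\otimes2}\sim A_{n-1}^*$ if and only if $n\le7$.
\item[\textnormal{(iii)}] If $n$ is composite and $M\sim A_{n-1}^{\otimes2}\oplus L$ for some lattice $L$, then $\rk M\ge r(n)$.
\end{enumerate}
\end{main}

Thus \eqref{E:LL} is best possible for $n\ge9$, and no comparable saving exists in even degree $n\ge8$. Degree $6$ is exceptional: the equivalence $A_5^{\otimes2}\sim A_5^*$, which appears to be new, lowers the bound from $19$ to $5$. Part (iii) strengthens the other main result of \cite{LL}, which amounts to excluding $M=0$. It has no analogue for primes $n\ge5$, because $A_{n-1}^{\otimes2}$ is then permutation projective \cite{BL}.

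Since $k(A_{n-1}^*)^{\S_n}$ is rational, part (ii) accounts for the stable rationality of the center in all degrees up to $7$ in the same way. In degree $6$ stable rationality was known from the coprime reduction of Katsylo and Schofield \cite{Sc}; we do not settle the rationality problem in any new degree. For even $n\ge8$ we determine the rational type of the lattices of minimal rank, but not their isomorphism classes.

Section \ref{prelim} collects background. Section \ref{extensions} constructs a universal extension of the root lattice, which is our main tool. Section \ref{composite} proves the lower bounds in composite degree, and Section \ref{odd} treats prime degree and uniqueness. Section \ref{small}, whose equivalences are proved independently of Sections \ref{extensions}--\ref{odd}, deals with $n\le7$.

\begin{notat}
We put $\G=\S_n$ and $[n]=\{1,\dots,n\}$, and $\S_{n-j}$ is the pointwise stabilizer of $\{1,\dots,j\}$. Lattices are taken over $R=\Z$, $\Z_{(p)}$ or $\Z_p$; the standard lattices keep their names under extension of scalars. Maps are $\G$-equivariant unless stated otherwise. The rational Specht module for a partition $\lambda$ is $S^\lambda$, and a \emph{constituent} of a lattice $L$ is an irreducible constituent of $L_\Q=L\otimes\Q$.
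\end{notat}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Lattices}\label{prelim}

\subsection{Equivalence}\label{equiv}
The facts in this subsection can be found in \cite{CTS} and \cite[Sections 1 and 4]{LL}. Two lattices are \emph{equivalent}, $M\sim M'$, if they embed in a common lattice with permutation lattices as cokernels. A direct summand of a permutation lattice is called \emph{permutation projective}. If $P$ and $Q$ are permutation projective, then $\Ext^1(P,Q)=0$ and $H^1(\H,P)=0$ for all $\H\le\G$.

Let $\Sha^i(\H,M)$ be the group of classes in $H^i(\H,M)$ that vanish on all cyclic subgroups of $\H$. Then $\Sha^2(\H,\,.\,)$ is zero on permutation lattices and constant on equivalence classes. Furthermore,
\begin{equation}\label{E:sha}
\Sha^2(\H,A_{n-1}^{\otimes2})\cong\Sha^1(\H,A_{n-1}),\qquad H^1(\H,A_{n-1})\cong\Z/d\Z,
\end{equation}
where $d$ is the greatest common divisor of the orbit lengths of $\H$ on $[n]$.

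\subsection{Some $\S_n$-lattices}\label{lattices}
Assume $n\ge4$. Let $U$ be the natural permutation lattice, with basis $u_1,\dots,u_n$. Put $u_I=\sum_{i\in I}u_i$ and $\Sigma=u_{[n]}$. The root lattice $A=A_{n-1}$ consists of the vectors with coordinate sum $0$; it is a permutation lattice for $\S_{n-1}$. Its dual is
$$
A^*\cong U/\Z\Sigma\cong\{a\in A_\Q\mid a_i-a_j\in\Z\text{ for all }i,j\}.
$$
With $V=U\otimes A$, a permutation lattice, we have the exact sequence
\begin{equation}\label{E:formanek}
0\to A^{\otimes2}\to V\to A\to0 .
\end{equation}
The map $\operatorname{diag}:A^{\otimes2}\to U$, $\sum x_{ij}u_i\otimes u_j\mapsto\sum x_{ii}u_i$, sends $(u_1-u_2)\otimes(u_1-u_3)$ to $u_1$. So it is onto, and its kernel is a lattice of rank $n^2-3n+1$ equivalent to $A^{\otimes2}$.

We view elements of $\wed U$ as antisymmetric matrices $\omega$ and put
$$
(\partial\omega)_i=\sum_j\omega_{ij},\qquad\curl_{ijk}\omega=\omega_{ij}+\omega_{jk}+\omega_{ki}.
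$$
Then $\partial$ maps $\wed U$ onto $A$. Its kernel is $\wed A$, which is spanned by the \emph{triangles} $u_i\wedge u_j+u_j\wedge u_k+u_k\wedge u_i$. Rationally, $\wed U$ is the sum of $\wed{A_\Q}\cong S^{(n-2,1^2)}$ and $A_\Q\wedge\Sigma\cong S^{(n-1,1)}$, and all curls vanish on the second summand. Note that
\begin{equation}\label{E:curl}
\sum_k\curl_{ijk}\omega=n\,\omega_{ij}\qquad(\omega\in\wed A).
\end{equation}

Let $W$ be the permutation lattice with basis $e_{ij}=e_{ji}$ $(i\ne j)$, and define $\delta:W\to U$ by $\delta e_{ij}=u_i+u_j$. We think of elements of $W$ as weighted graphs on $[n]$. One has $(\Ker\delta)_\Q\cong S^{(n-2,2)}$, of dimension $n(n-3)/2$.

The sum $z$ of all transpositions is central in $\Z[\G]$. It acts on $S^{(n-1,1)}$, $S^{(n-2,2)}$ and $S^{(n-2,1^2)}$ by $\binom n2-n$, $\binom n2-2n+2$ and $\binom n2-2n$. Hence
$$
\zeta=z-\tbinom n2+2n-2
$$
annihilates $S^{(n-2,2)}$ and acts on $A$ as $n-2$.

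\subsection{Lattices with few constituents}\label{few}

\begin{lem}
Let $L$ be a $\G$-lattice over $R=\Z_{(p)}$.
\begin{enumerate}
\item[\textnormal{(i)}] If $L$ has no constituents other than $S^{(n)}$ and $S^{(n-1,1)}$, there is an exact sequence $0\to A^c\to L\to X\to0$ with $\G$ acting trivially on $X$. For odd $p$, it follows that $H^1(\S_{n-2},L)=0$.
\item[\textnormal{(ii)}] Let $L\subset\wed A$. If some curl of some element of $L$ is a unit, then $L\supset2\wed A$. This applies whenever $p\nmid n$ and $L\not\subset p\wed A$.
\item[\textnormal{(iii)}] If $p$ is an odd divisor of $n$ and $L_\Q\cong S^{(n-2,1^2)}$, then $H^1(\S_{n-2},L)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The group ring acts on $L$ through its image $\Gamma$ in $\End(U)$. For $\tau=(i\,j)$, the left ideal $\Gamma(1-\tau)$ consists of the operators $x\mapsto(x_i-x_j)a$ with $a\in A$, so it is isomorphic to $A$. Therefore $(1-\tau)L$ lies in the image of the evaluation map $A\otimes\Hom_\G(A,L)\to L$. This map is injective, as $A_\Q$ is absolutely irreducible, and we obtain the sequence. Finally, $H^1(\S_{n-2},A)=0$, and $H^1(\S_{n-2},X)=\Hom(\S_{n-2},X)=0$ for odd $p$.

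(ii) The antisymmetrizer of the symmetric group on $\{i,j,k\}$ sends $\omega$ to $2\curl_{ijk}\omega$ times a triangle. The last assertion follows from \eqref{E:curl}.

(iii) Over $\S_{n-1}$, the constituents of $L$ are $S^{(n-2,1)}$ and $S^{(n-3,1^2)}$. The sum of the transpositions of $\S_{n-1}$ acts on them by scalars that differ by the unit $n-1$, so $L$ splits accordingly. Each of the two modules contains only one lattice up to scalars. For the second, this is (ii). For the first, note that a vector in $A_{n-2}\setminus pA_{n-2}$ has two coordinates that differ modulo $p$, so some $1-\tau$ maps it to a unit multiple of a root. Thus $L\cong\wed A$ over $\S_{n-1}$. This is the exterior square of a permutation $\S_{n-1}$-lattice, and hence permutation projective for odd $p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions of the Root Lattice}\label{extensions}

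\subsection{Overview}
Fix a prime $p$ and put $R=\Z_{(p)}$. We write $v$ for the $p$-adic valuation and $s(m)$ for the sum of the digits of $m$ in base $p$. We will construct two explicit surjections $P\to A$ and $N\to A$ and show that every lattice equivalent to $A^{\otimes2}$ produces a map from $N$ to a quotient of $P$. A map \emph{over $A$} is one that commutes with the given maps to $A$.

\subsection{A permutation cover}\label{cover}
Let $P$ be the permutation lattice on the ordered pairs $(I,J)$ of disjoint nonempty subsets of $[n]$. Define
$$
\pi:P\to A,\qquad\pi(I,J)=\frac{|J|u_I-|I|u_J}{d(I,J)},\qquad d(I,J)=\gcd(|I|,|J|).
$$
By Young's rule, $\lambda$ has at most three parts for each constituent $S^\lambda$ of $P$. The next lemma says that $\pi$ gives a coflasque resolution of $A$; see \cite{Le2} for related resolutions.

\begin{lem}
Every map from a permutation lattice to $A$ factors through $\pi$.
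\end{lem}

\begin{proof}
We must show that $\pi(P^\H)=A^\H$ for all $\H\le\G$. Choose an $\H$-orbit $J$ with $v(|J|)$ minimal. Then $A^\H$ is spanned by the vectors $u_I-\frac{|I|}{|J|}u_J$, where $I$ runs over the other orbits, and these are unit multiples of the $\pi(I,J)$.
\end{proof}

\subsection{The universal extension}\label{universal}
Let $q\ge1$ be a power of $p$ dividing $n$. A \emph{coloring of order $q$} is a function $\theta:[n]\to q^{-1}R/R$ all of whose fibers have $m=n/q$ elements, taken up to adding a constant. It defines a linear map $A\to\Q/R$ by $\theta(a)=\sum a_i\theta(i)$. Let $\Theta$ be the $\G$-set of colorings of all orders, and put
$$
N=\{(a,t)\in A\oplus\Q[\Theta]\mid t_\theta\equiv\theta(a)\bmod R\ \text{ for all }\theta\}.
$$
This is an extension $0\to R[\Theta]\to N\to A\to0$.

\begin{lem}
For every extension $0\to R[Y]\to N'\to A\to0$ of $A$ by a permutation lattice, there is a map $N\to N'$ over $A$. Consequently, $\Ext^1_{R[\H]}(N,R)=0$ for all $\H\le\G$.
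\end{lem}

\begin{proof}
After choosing a rational splitting, we may write
$$
N'=\{(a,t)\in A\oplus\Q[Y]\mid t_y\equiv\theta_y(a)\bmod R\ \text{ for all }y\}
$$
with linear maps $\theta_y:A\to\Q/R$ satisfying $\theta_{gy}=g\theta_y$. Represent $\theta_y$ by a function on $[n]$, unique up to a constant. For $h$ in the stabilizer $\G_y$, the difference $\theta_y(hi)-\theta_y(i)$ is independent of $i$. It defines a homomorphism on $\G_y$, with image $q^{-1}R/R$ say. On each $\G_y$-orbit, $\theta_y$ takes its values in one coset of this image, each equally often.

Choose a $\G_y$-invariant function $f_y:[n]\to\Q$ such that $\theta_y-f_y$ has a zero, modulo $R$, on every orbit. We can arrange that $f_{gy}=gf_y$. Changing the splitting by $t_y\mapsto t_y-f_y(a)$ turns each $\theta_y$ into a coloring. Now $(a,t)\mapsto(a,(t_{\theta_y})_y)$ is the desired map.

It follows that $\Ext^1(A,Q)\to\Ext^1(N,Q)$ is zero for each permutation lattice $Q$. It is also onto, since $\Ext^1(R[\Theta],Q)=0$. Take $Q=R[\G/\H]$ and apply Shapiro's Lemma.
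\end{proof}

For $x\in\Q/R$, let $\gen x$ be its representative in $\Z[1/p]\cap(-\frac12,\frac12]$. The roots have the following lifts to $N$:
$$
\alpha_{ij}=\Big(u_i-u_j,\ \sum_{\theta}\gen{\theta(i)-\theta(j)}\,\theta\Big),\qquad g\alpha_{ij}=\alpha_{g(i)g(j)} .
$$
The colorings of order $q>1$ with a given nonzero value of $\theta(1)-\theta(2)$ form one $\S_{n-2}$-orbit. Its length is
$$
\mu_q=\frac{m^2}{n(n-1)}\cdot\frac{n!}{(m!)^q}\qquad(m=n/q).
$$
Legendre's formula $v(m!)=(m-s(m))/(p-1)$ gives
\begin{equation}\label{E:mu}
v(\mu_q)=s(m)\frac{q-1}{p-1}+v(m)-v(q).
\end{equation}

\subsection{The comparison map}\label{comparison}

\begin{prop}
Let $M$ and $L$ be $\G$-lattices over $\Z$ with $M\sim A^{\otimes2}\oplus L$. Then there are a homomorphic image $M_0\subset\Ker\pi$ of $M\otimes R$ and a map $\phi:N\to P/M_0$ over $A$.
\end{prop}

\begin{proof}
Embed $M$ and $A^{\otimes2}\oplus L$ in a lattice $E$ with permutation cokernels $Q$ and $Q'$, and extend scalars to $R$. Pushing out \eqref{E:formanek} along $A^{\otimes2}\to E$ gives an extension $0\to E\to X\to A\to0$. The quotient $X/L$ is an extension of $Q'$ by $V$, so it is a permutation lattice. By Lemma \ref{cover}, there is a map $X\to X/L\to P$ over $A$. Let $M_0$ be the image of $M$. Since $X/M$ is an extension of $A$ by $Q$, Lemma \ref{universal} gives maps $N\to X/M\to P/M_0$ over $A$.
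\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Composite Degrees}\label{composite}

\subsection{Statement of results}\label{statement}

\begin{thm}
Let $n\ge8$ be composite, and let $M\sim A^{\otimes2}\oplus L$ for some lattice $L$.
\begin{enumerate}
\item[\textnormal{(i)}] If $n$ is even, then $S^{(n-2,2)}$ is a constituent of $M$.
\item[\textnormal{(ii)}] If $n$ is a power of $2$, then $S^{(n-2,1^2)}$ is a constituent of $M$.
\item[\textnormal{(iii)}] If $n$ is not a power of $2$, then $M$ has a constituent $S^\lambda$ such that $\lambda$ has at most three parts and $\lambda\ne(n),(n-1,1),(n-2,2)$.
\end{enumerate}
\end{thm}

By Rasala \cite{Ra}, for $n\ge9$ one has $\dim S^\lambda>\binom{n-1}2$ unless $\lambda$ or its conjugate is one of $(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1^2)$. So the constituent in (iii) is either $S^{(n-2,1^2)}$ or has larger dimension. Adding dimensions, we obtain:

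\begin{cor}
Under the hypotheses of the Theorem, $\rk M\ge\binom{n-1}2$ for odd $n$ and $\rk M\ge n^2-3n+1$ for even $n$. Equality forces $M_\Q\cong S^{(n-2,1^2)}$ and $M_\Q\cong S^{(n-2,2)}\oplus S^{(n-2,1^2)}$, respectively.
\end{cor}

In the rest of this section, $M_0$ and $\phi$ are as in Proposition \ref{comparison}, for the prime $p$ under consideration.

\subsection{Proof of Theorem \ref{statement}(i)}
Take $p=2$. The orthogonal projection $\pr:W_\Q\to(\Ker\delta)_\Q$ is given by
\begin{equation}\label{E:pr}
(\pr w)_{ij}=w_{ij}-\frac{(\delta w)_i+(\delta w)_j}{n-2}+\frac{2\sum_{k<l}w_{kl}}{(n-1)(n-2)} .
\end{equation}
Its kernel consists of the elements with $w_{ij}=c_i+c_j$. Such an element lies in $W$ exactly when $c\in U+\frac12R\Sigma$, and then $\delta w\in2U+R\Sigma$ because $n$ is even. Put $\overline W=\pr(W)$ and $D=U/(2U+R\Sigma)$. We conclude that $\delta$ induces a map $\overline\delta:\overline W\to D$, $\pr w\mapsto\delta w$, and that
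\begin{equation}\label{E:square}
b_{ij}-b_{jk}+b_{kl}-b_{li}\in R\qquad(b\in\overline W,\ i,j,k,l\text{ distinct}).
\end{equation}

Define $f_0:P\to W$ by sending a basis element $x$ to the complete graph on the set of positions where $\pi(x)$ has an odd coordinate. This set has even size, so $\delta f_0\equiv\pi\bmod2$. (This use of complete graphs comes from \cite[3.4]{LL}.) Suppose that $S^{(n-2,2)}$ is not a constituent of $M$. Then $\pr\circ f_0$ kills $M_0$, and composition with $\phi$ gives a map
$$
f:N\to\overline W\quad\text{with}\quad\overline\delta f(a,t)=a\ \text{ in }D.
$$
The $\S_{n-2}$-invariants of $S^{(n-2,2)}$ have dimension one, so $f(\alpha_{12})=f(\alpha_{21})=c\pr(e_{12})$ for some $c\in\Q$. By \eqref{E:square}, $c\in R$. Since $u_1-u_2\ne0$ in $D$, $c$ is a unit.

Now $\alpha_{12}+\alpha_{21}\in R[\Theta]$ is the sum of the colorings with $\theta(1)-\theta(2)=\frac12$. For each $q>1$, let $b^{(q)}$ be the image under $f$ of one such coloring of order $q$. Comparing $(1,2)$-entries, we find
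$$
2c\,\frac{n-3}{n-1}=\sum_{q>1}\mu_q\,b^{(q)}_{12}.
$$
The left side has valuation $1$. We reach a contradiction by showing that each term on the right lies in $4R$.

Suppose that $4\mid n$. Write $b^{(q)}=\pr w$ with $w\in W$. As $\overline\delta b^{(q)}=0$, all $(\delta w)_i$ have the same parity, and \eqref{E:pr} shows that $b^{(q)}_{12}\in R$. By \eqref{E:mu}, $v(\mu_2)=s(m)+v(m)-1$ with $m\ge4$ even, $v(\mu_4)=3s(m)+v(m)-2$ with $m\ge2$, and $v(\mu_q)\ge q-1-v(q)$ for $q\ge8$. All these numbers are at least $2$.

Suppose that $n=2m$ with $m\ge5$ odd. Only $q=2$ occurs. By invariance, $b^{(2)}$ has one value $\beta_0$ on pairs of equal color and one value $\beta_1=b^{(2)}_{12}$ on the other pairs. We have $(m-1)\beta_0+m\beta_1=0$, and $2(\beta_0-\beta_1)\in R$ by \eqref{E:square}. Hence $\beta_1\in\frac{m-1}2R$, and
$$
v(\mu_2\beta_1)\ge s(m)+v(m-1)-2=s(m-1)+v(m-1)-1\ge2,
$$
because $m-1\ge4$ is even. \hfill$\square$

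\subsection{Proof of Theorem \ref{statement}(ii)}
Again take $p=2$. Since $n$ is a power of $2$ and $d(I,J)\le n/2$, we can define
$$
f_0:P\to\wed U,\qquad(I,J)\mapsto\frac{n}{2d(I,J)}\,u_I\wedge u_J .
$$
Then $\partial f_0=\frac n2\pi$, so $f_0(M_0)\subset\wed A$. If $S^{(n-2,1^2)}$ is not a constituent of $M$, then $f_0(M_0)=0$, and we get a map $f:N\to\wed U$ with $\partial f(a,t)=\frac n2a$. Its rational extension must satisfy $f(a,0)=\frac12a\wedge\Sigma$, and $f(0,\theta)\in\wed A$ for all $\theta$. Consider
$$
b=f(\alpha_{12})-\tfrac12(u_1-u_2)\wedge\Sigma=\sum_\theta\gen{\theta(1)-\theta(2)}\,f(0,\theta).
$$
The first expression gives $v(b_{13})=-1$. As $b$ is $\S_{n-2}$-invariant and $\partial b=0$, the entry $b_{12}=-(n-2)b_{13}$ is a unit.

On the other hand, $f(0,\theta)_{12}$ depends only on the order $q$ of $\theta$ and on $x=\theta(1)-\theta(2)$; call it $\beta_q(x)\in R$. Applying $(1\,2)$ shows that $\beta_q(-x)=-\beta_q(x)$, and in particular $\beta_q(\frac12)=0$. Thus
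$$
b_{12}=\sum_{q\ge4}\frac{2\mu_q}{q}\sum_{0<j<q/2}j\,\beta_q(j/q).
$$
By \eqref{E:mu}, $v(\mu_q/q)=q-1+v(n/q)-2v(q)$, which is nonnegative for $q\ge4$ since $n\ge8$. So $b_{12}\in2R$, a contradiction. \hfill$\square$

\subsection{Odd prime divisors}\label{oddprime}
Let $p$ be an odd prime dividing $n$. Define $\psi:P\to\wed U$ by
$$
\psi(I,J)=\begin{cases}d(I,J)^{-1}\,u_I\wedge u_J&\text{if }p\nmid d(I,J),\\ 0&\text{otherwise.}\end{cases}
$$
The linear form $\kappa=\curl_{123}\circ\,\psi$ on $P$ is invariant under the group $\H=\gen{(1\,2\,3)}\times\S_{n-3}$. It vanishes on every isotypic component of $P_\Q$ except that of $S^{(n-2,1^2)}$.

\begin{lem}
Assume that $n\ne p$ and, if $p=3$, that $n/3$ is not of the form $3^k+1$ with $k\ge0$. If $\zeta$ annihilates $H^1(\S_{n-2},M_0)$, then $\kappa(M_0)=R$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{E:cong}
2\kappa(x)\equiv\pi(x)_1-\pi(x)_2\pmod p\qquad(x\in P^{\S_{n-2}}).
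\end{equation}
We may assume that $x$ is the $\S_{n-2}$-orbit sum of a pair $(I,J)$. If $p\nmid d(I,J)$, then $\pi(x)=\partial\omega$ for the invariant matrix $\omega=\psi(x)$, and
$$
(\partial\omega)_1-(\partial\omega)_2=2\omega_{12}+(n-2)(\omega_{13}-\omega_{23})\equiv2\curl_{123}\omega .
$$
If $p\mid d(I,J)$, then $\kappa(x)=0$, and the three sets $I$, $J$, $[n]\setminus(I\cup J)$ have sizes divisible by $p$. The right side of \eqref{E:cong} is the orbit length times $\pi(I,J)_1-\pi(I,J)_2$. The last factor is zero if $1$ and $2$ lie in the same set. Otherwise the orbit length is a multiple of $\binom{n-2}{k-1}$, where $k$ is the size of the set containing $1$, and this is divisible by $p$ by Lucas' Theorem. This proves \eqref{E:cong}.

By hypothesis, $\zeta\phi(\alpha_{12})\in(P/M_0)^{\S_{n-2}}$ lifts to some $x\in P^{\S_{n-2}}$. Since $\pi(x)=(n-2)(u_1-u_2)$, \eqref{E:cong} shows that $\kappa(x)$ is a unit. Suppose that $\kappa(M_0)\subset pR$. Then $\kappa\zeta\phi$ is a well-defined $\H$-invariant linear map $N\to R/pR$ that does not kill $\alpha_{12}$. By Lemma \ref{universal}, it lifts to an $\H$-invariant linear form $f:N\to R$, and $f(\alpha_{12})$ is a unit. We have
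$$
3f(\alpha_{12})=f(\alpha_{12}+\alpha_{23}+\alpha_{31}).
$$
The element $\alpha_{12}+\alpha_{23}+\alpha_{31}$ lies in $R[\Theta]^{\S_{n-3}}$. Since $\gen{-y}=-\gen y$ for odd $p$, it involves only colorings in which $1,2,3$ have distinct colors. The $\S_{n-3}$-orbit of such a coloring of order $q$ has length $\mu_q'=\mu_q\,m/(n-2)$, and
$$
v(\mu_q')=s(m)\frac{q-1}{p-1}+2v(m)-v(q).
$$
For $q>p$ this is at least $2$. For $q=p$ it is $s(m)+2v(m)-1\ge1$, as $m>1$. If $p=3$, the value $1$ occurs only for $m=3^k+1$, which is excluded. So $3f(\alpha_{12})\in3pR$ in all cases, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{statement}(iii)}
Let $p$ be the largest prime divisor of $n$, and suppose that (iii) fails. As $M_0\subset P$, its constituents are among $S^{(n)}$, $S^{(n-1,1)}$ and $S^{(n-2,2)}$. Hence Lemma \ref{few}(i) applies to $\zeta M_0$. Multiplication by $\zeta$ on $M_0$ factors through $\zeta M_0$, so it annihilates $H^1(\S_{n-2},M_0)$. Also, $\kappa(M_0)=0$. This contradicts Lemma \ref{oddprime} unless $p=3$ and $n=3(3^k+1)$. In that case $3^k+1$ is a power of $2$ not divisible by $8$, and so $n=12$.

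For $n=12$, identify $[n]$ with the set of affine lines in $\F_3^2$. Let $\H\cong\S_3\times\S_3$ be the group of maps $(x,y)\mapsto(\pm x+a,\pm y+b)$. Both $H_1(\H,\Z)$ and $H_2(\H,\Z)$ are $2$-groups, so $H^2(\H,X)=0$ for every $R$-module $X$ with trivial action. The Sylow $3$-subgroup of the stabilizer $\H_l$ of a line $l$ is inverted by a point reflection in $\H_l$. Hence $H^2(\H_l,R)=\Hom(\H_l,\Q/R)=0$, which gives $H^2(\H,U)=0$ and then $H^2(\H,A)=0$. By Lemma \ref{few}(i), $H^2(\H,\zeta M_0)=0$. Therefore $\zeta$ annihilates $H^2(\H,M_0)$, and also its subgroup $H^1(\H,P/M_0)$.

The orbits of $\H$ have lengths $3,3,6$, so $H^1(\H,A)$ has a generator $\eta$ of order $3$, by \eqref{E:sha}. Each $3$-element of $\H$ is a translation and fixes a line, so $\eta\in\Sha^1(\H,A)$. Its image in $H^2(\H,R[\Theta])$ lies in $\Sha^2(\H,R[\Theta])=0$. Thus $\eta$ comes from $H^1(\H,N)$ and, via $\phi$, from $H^1(\H,P/M_0)$. It follows that $10\eta=\zeta\eta=0$, which is absurd. \hfill$\square$

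%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Exterior Square}\label{odd}

\subsection{Statement of results}\label{oddstatement}

\begin{thm}
Let $n\ge9$ be odd. If $M\sim A^{\otimes2}$ and $\rk M\le\binom{n-1}2$, then $M\cong\wed A$.
\end{thm}

We first show that $M_\Q\cong\wed{A_\Q}$, and that $M$ and $\wed A$ are isomorphic at each prime. This suffices: by absolute irreducibility, $M\subset\wed{A_\Q}$ is then a scalar multiple of $\wed A$ locally, and hence globally. For composite $n$, the rational type is given by Corollary \ref{statement}.

\subsection{Prime degree}\label{prime}
Let $n=p\ge11$. We show that $M\otimes\Z_p\cong\wed A\otimes\Z_p$. As in \cite{BL} and \cite{B}, we use a Sylow $p$-subgroup $\C$ and its normalizer $\N$. Let $\chi:\N/\C\to\F_p^*$ be the faithful character describing the action on $\C$. For a lattice $L$ over $\Z_p$, put
$$
h(L)=[\widehat H^0(\C,L)]-[H^1(\C,L)],
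$$
an integral combination of the characters $\chi^k$ $(k\in\Z/(p-1)\Z)$. If $0\to L\to E\to\Z_p[Y]\to0$ is exact, then $\widehat H^{\pm1}(\C,\Z_p[Y])=0$ gives $h(E)=h(L)+[\F_p[Y^\C]]$. All faithful characters of a cyclic group occur equally often in a permutation module. By \eqref{E:LL}, we conclude that
\begin{equation}\label{E:faithful}
\text{all faithful $\chi^k$ have the same coefficient in $h(M)-h(\wed A)$.}
\end{equation}

Put $L_i=\bigwedge^iA$ and $L_{-i}=L_i^*$ for $0\le i<p$. For $0<i<p$, the middle term of $0\to L_i\to\bigwedge^iU\to L_{i-1}\to0$ is free over $\C$. Hence $\widehat H^j(\C,L_i)\cong\widehat H^{j-i}(\C,\Z_p)$ for $|i|<p$, and
$$
h(L_{2k})=\chi^k,\qquad h(L_{2k+1})=-\chi^k .
$$
So the $L_i$ with $2-p\le i\le p-1$ are $2(p-1)$ distinct nonprojective indecomposable lattices. There are no others. Indeed, by the Green correspondence it suffices to count such lattices for $\N$. Each is a summand of the lattice induced from $\Z_p$ or from $\Z_p[e^{2\pi i/p}]$, the two nonprojective indecomposable $\Z_p[\C]$-lattices, and both induced lattices have at most $p-1$ summands.

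Suppose that $L_2$ is not a summand of $M\otimes\Z_p$. Then $\chi$ has a negative coefficient in $h(M)-\chi$. By \eqref{E:faithful}, for each faithful $\chi^k\ne\chi$ there is a summand $L_i$ with $i$ odd and $h(L_i)=-\chi^k$. As $p\ge11$, there are at least three such characters. The indices $i=1$ and $i=2-p$ belong to unfaithful characters, so one of these summands has $3\le|i|\le p-4$. Its rank is at least $\binom{p-1}3>\binom{p-1}2$, which is impossible. Hence $L_2$ is a summand, and it is all of $M\otimes\Z_p$.

\subsection{The remaining odd primes}
We now know that $M_\Q\cong\wed{A_\Q}$ for every odd $n\ge9$. Let $R=\Z_{(p)}$ with $p$ odd. If $p\nmid n$, then $M\otimes R\cong\wed A$ by Lemma \ref{few}(ii).

Let $p$ be a proper divisor of $n$. The lattice $M_0$ of Proposition \ref{comparison} is $0$ or $M\otimes R$, so $H^1(\S_{n-2},M_0)=0$ by Lemma \ref{few}(iii). Since $n$ is odd, Lemma \ref{oddprime} applies. It shows that $\psi(M_0)\subset\wed A$ contains an element with a unit curl. By Lemma \ref{few}(ii), $\psi(M_0)=\wed A$, and so $M\otimes R\cong\wed A$.

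\subsection{The prime $2$}
Work over $R=\Z_{(2)}$ and write $\Lambda=\wed A$. By Lemma \ref{few}(ii), we may assume that $2\Lambda\subsetneq M\subset\Lambda$. We claim that $M$ is one of $\Lambda$,
$$
\Lambda'=\Big\{\omega\in\Lambda\Bigm|\sum_{i<j}\omega_{ij}\in2R\Big\},\qquad
\Lambda''=\{\omega\in\Lambda\mid\text{all $\omega_{ij}$ $(i\ne j)$ agree mod }2\}.
$$
(See \cite{DH} for lattices in hook representations in general.) Indeed, $\Lambda/2\Lambda$ is the space of graphs on $[n]$ with all degrees even. Two triangles with a common edge differ by a $4$-cycle, so the $4$-cycles span $\Lambda'/2\Lambda$. If some $\Gamma\in M/2\Lambda$ meets a $4$-cycle $acbd$ in an odd number of edges, then $(1+(a\,b))(1+(c\,d))\Gamma$ is this $4$-cycle, and $M\supset\Lambda'$. Otherwise each $\Gamma\in M/2\Lambda$ meets all triangles with the same parity. By \eqref{E:curl} it is then empty or complete, and $M=\Lambda''$.

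By \eqref{E:sha}, $\Sha^2(\H,M)=0$ for all $\H\le\S_{n-1}$. We show that $\Lambda'$ and $\Lambda''$ violate this. Put $\Omega=\{2,\dots,n\}$. Deleting the first row and column identifies $\Lambda$ with $\wed{R[\Omega]}$ over $\S_{n-1}$, and $\Lambda'$ and $\Lambda''$ are defined there by the same two conditions.

For $\Lambda'$, let $\H$ be a Klein four-group acting regularly on four points of $\Omega$ and fixing the others. Then $\Lambda$ is the sum of a permutation lattice and of the lattices induced from the sign lattices of the three subgroups $\C\le\H$ of order $2$. Use the sequence $0\to\Lambda'\to\Lambda\to\F_2\to0$. The map $H^1(\H,\Lambda)\to H^1(\H,\F_2)$ factors through the corestrictions $H^1(\C,\F_2)\to H^1(\H,\F_2)$. These vanish, because the restrictions are onto and $[\H:\C]=2$. On the other hand, each $\C$ reverses an edge, so $H^1(\C,\Lambda)\to H^1(\C,\F_2)$ is onto. Thus $H^1(\H,\F_2)\ne0$ embeds in $\Sha^2(\H,\Lambda')$.

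For $\Lambda''$, let $\H$ be a Klein four-group whose orbits on $\Omega$ all have length $2$, with all three subgroups of order $2$ occurring as stabilizers. For an $\H$-set $Y$, let $J_Y$ be the lattice of functions $Y\to R$ modulo constants. Let $Y$ and $\overline Y$ be the sets of ordered and of unordered pairs of distinct points of $\Omega$. The map $J_Y\to J_{\overline Y}$, $x\mapsto(x_{ij}+x_{ji})$, is onto, and $x\mapsto(x_{ij}-x_{ji})$ identifies its kernel with $\Lambda''$. Since $\H$ has a fixed point in $\overline Y$, the lattice $J_{\overline Y}$ is a permutation lattice. So $\Sha^2(\H,\Lambda'')\cong\Sha^2(\H,J_Y)$.

The set $Y$ has no fixed point and contains a union $Y_0$ of three orbits of length $2$ with distinct stabilizers. Hence $Y$ retracts equivariantly onto $Y_0$, and $J_{Y_0}\cong A_5^*$ is a direct summand of $J_Y$. By Theorem \ref{smallstatement} below and \eqref{E:sha},
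$$
\Sha^2(\H,A_5^*)\cong\Sha^1(\H,A_5)\cong\Z/2\Z,
$$
since each element of $\H$ fixes a point of $Y_0$. Therefore $M=\Lambda$, and Theorem \ref{oddstatement} is proved. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Weight Lattice}\label{small}

\subsection{Statement of results}\label{smallstatement}

\begin{thm}
$A_{n-1}^{\otimes2}\sim A_{n-1}^*$ for all $n\le7$.
\end{thm}

Every lattice of rank at most $2$ is equivalent to $0$, by Voskresenski\u{\i} \cite{Vo}; so both sides are equivalent to $0$ for $n\le3$. The cases $n=5,7$ are due to \cite{BL}. For $n=4$, Formanek's equivalence leaves us to show that $A_3^*\sim A_3^*\otimes\Z^-$. This falls under the computer-aided classification of Hoshi and Yamasaki \cite{HY}, and we give a short direct proof. For $n=6$, we argue prime by prime and then patch in the Burnside ring, following the general method of \cite{BL}.

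\subsection{The case $n=4$}
Let $\rho$ realize $\S_4$ as the group of signed $3\times3$ permutation matrices with an even number of minus signs, and let $\bar g$ be the permutation matrix underlying $\rho(g)$. Then $A^*\cong\{x\in\Z^3\mid x_1\equiv x_2\equiv x_3\bmod2\}$. Let $\S_4$ act on the triples $(x,y,z)\in(\Z^3)^3$ with $x\equiv y\equiv z\bmod2$ by
$$
g(x,y,z)=(\rho(g)x,\ \operatorname{sgn}(g)\rho(g)y,\ \bar gz).
$$
The cyclic shift $\sigma$ of $\F_2^3/\gen{(1,1,1)}$ commutes with $\bar g$ for even $g$, while $\sigma\bar g=\bar g(\sigma+1)$ for odd $g$. It follows that
$$
(x,y,z)\mapsto\tfrac12(x+y)+\sigma z\in\F_2^3/\gen{(1,1,1)}
$$
is equivariant. Let $E$ be its kernel. Forgetting $x$ maps $E$ onto $\{(y,z)\mid y\equiv z\bmod 2\}$, with kernel $A^*$. The image has the permutation basis $(\pm e_i,e_i)$. In the same way, forgetting $y$ maps $E$ onto a permutation lattice with kernel $A^*\otimes\Z^-$.

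\subsection{A local-global principle}\label{localglobal}
Every lattice $L$ has a \emph{flasque resolution} $0\to L\to P\to F\to0$, where $P$ is a permutation lattice and $\Ext^1(F,Q)=0$ for all permutation lattices $Q$. Two lattices over $\Z$ are equivalent exactly when their lattices $F$ agree up to permutation summands \cite{CTS}. Over $\Z_p$, where the Krull--Schmidt Theorem holds, we put
$$
\varphi_p(L)=[P]-[F]
$$
in the Grothendieck group of $\Z_p[\G]$-lattices with respect to direct sums. This is well defined, by Schanuel's argument. If $0\to L\to E\to Q\to0$ is exact with $Q$ permutation projective, then composing with a flasque resolution of $E$ gives
\begin{equation}\label{E:add}
\varphi_p(E)=\varphi_p(L)+[Q].
\end{equation}
For $\omega$ in the Burnside ring $B(\G)$, write $[\omega]_p$ for the class of the associated virtual permutation lattice.

\begin{lem}
Let $M$ and $M'$ be $\S_n$-lattices over $\Z$. If some $\omega\in B(\S_n)$ satisfies $\varphi_p(M)-\varphi_p(M')=[\omega]_p$ for all $p$, then $M\sim M'$.
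\end{lem}

\begin{proof}
After adding permutation lattices, the flasque lattices of $M$ and $M'$ become isomorphic at each prime. One then embeds in the other with index prime to $|\G|$. It suffices to show that lattices $F\subset F'$ with such an index agree up to permutation summands. This is known for $\S_n$ (cf.\ \cite{BL}); we recall the reason.

By induction, assume that $F'/F$ is a simple $\F_\ell[\G]$-module with $\ell\nmid|\G|$. By Young's rule, $F'/F\oplus Q/\ell Q\cong Q'/\ell Q'$ for some permutation lattices $Q$ and $Q'$. The fiber product of $F'\oplus Q$ and $Q'$ over this module is an extension of $Q'$ by $F\oplus\ell Q$, and also of $F'\oplus Q$ by $\ell Q'$. Both extension classes are killed by $\ell$ and by $|\G|$. Hence $F\oplus Q\oplus Q'\cong F'\oplus Q\oplus Q'$.
\end{proof}

From now on $n=6$, and $d_p=\varphi_p(A^*)-\varphi_p(A^{\otimes2})+[V]$. Suppose that over $\Z_p$ we have exact sequences
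\begin{equation}\label{E:monad}
0\to E\to P\to A\to0,\qquad0\to A^*\to E\to Q\to0
\end{equation}
with $P$ and $Q$ permutation projective. Applying \eqref{E:add} to the second sequence and to both projections of $P\times_AV$, we get $d_p=[P]-[Q]$. For $p\ge5$ we have $U\cong A\oplus\Z_p$, so we may take $P=A\oplus A^*$ and $Q=0$. Thus $d_p=2[U]-2$ for $p\ge5$.

\subsection{The case $n=6$, $p=2$}\label{two}
Let $R=\Z_2$ and $P=U\oplus W$. The map $P\to U/R\Sigma$, $(u,w)\mapsto\delta w-2u$, has as its image the classes with even coordinate sum. This image is isomorphic to $A$, since $3$ is a unit. The kernel is
$$
E=\{(u,w)\mid\delta w-2u=c\Sigma\text{ for some }c\in R\},
$$
of rank $16$. Let $T$ be the set of the ten partitions $\{X,X^c\}$ of $[6]$ into two triples. For $(u,w)\in E$ and a triple $X$, put
$$
y_X=\sum_{\{i,j\}\subset X}w_{ij}-\sum_{i\in X}u(i)=\frac12\Big(3c-\sum_{i\in X,\,j\notin X}w_{ij}\Big),
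$$
where $u(i)$ is the $i$-th coordinate of $u$. Then $y_X=y_{X^c}\in R$, and we obtain a map
$$
E\to Q=R[T]\oplus R,\qquad(u,w)\mapsto(y,c).
$$
If $w$ is the complete graph on $X$ and $u=u_X$, then $c=0$, and $y$ is $0$ at $\{X,X^c\}$ and $-1$ elsewhere. These ten vectors have determinant $\pm9$, so they span $R[T]$. If $w$ is a perfect matching and $u=0$, then $c=1$. Hence the map is onto.

Its kernel has rank $5$. Rationally it contains, and so consists of, the pairs with $u=2a$ and $w_{ij}=a_i+a_j$ for $a\in A\otimes\Q_2$. Such a pair is integral if and only if all $a_i-a_j\in R$; note that this condition implies $6a_i\in R$. So the kernel is $A^*$, and
$$
d_2=[U]+[W]-[R[T]]-1 .
$$

\subsection{The case $n=6$, $p=3$}\label{three}
Let $R=\Z_3$. Let $T^-$ be the lattice of functions $t$ on the triples in $[6]$ with $t_{X^c}=-t_X$, and define $\tau:T^-\to A$ by $\tau t=\sum_Xt_Xu_X$. Let $Q$ be the lattice of alternating functions on the ordered partitions $(e_1,e_2,e_3)$ of $[6]$ into three pairs. It has a basis indexed, up to sign, by the $15$ perfect matchings, which we take to be orthonormal. The lattices $\wed U$, $T^-$ and $Q$ are induced from characters of order $2$. As $2$ is a unit, each is the complement of a permutation lattice in a permutation lattice.

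Put $P=\wed U\oplus T^-$, and let $E$ be the kernel of the surjection
$$
\Phi:P\to A,\qquad(\omega,t)\mapsto\partial\omega-\tau t .
$$
Give $P$ the unimodular invariant form $\sum_{i<j}\omega_{ij}^2-\sum_Xt_X^2$, with $X$ running over all $20$ triples. For the standard positive forms in these coordinates, $\partial\partial^*$ and $\tau\tau^*$ are scalars on $A\otimes\Q_3$, both of trace $30$. Hence $\Phi\Phi^*=0$. Therefore $E^\perp=\Phi^*(A^*)\cong A^*$ is contained in $E$, and $E/E^\perp$ is unimodular of rank $15$. Rationally, $E/E^\perp$ is the orthogonal sum of $\Ker\partial$ and $\Ker\tau$, of types $S^{(4,1^2)}$ and $S^{(3,3)}$.

We show that $E/E^\perp\cong Q$. For $(\omega,t)\in E$ and disjoint pairs $e,e'$, put
$$
F(e,e')=\sum_{i\in e,\,j\in e'}\omega_{ij}-2\sum_{X\supset e,\ X\cap e'=\emptyset}t_X .
$$
Replacing $X$ by $X^c$ shows that $F(e',e)=-F(e,e')$ and that $\sum_{i\in e}(\tau t)_i=2\sum_{X\supset e}t_X$. So, for a partition $(e_1,e_2,e_3)$,
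$$
F(e_1,e_2)+F(e_1,e_3)=\sum_{i\in e_1}(\partial\omega-\tau t)_i=0 .
$$
Thus $F(e_1,e_2)=F(e_2,e_3)=F(e_3,e_1)$, and this common value defines a map $\gamma:E\to Q$. A basis vector of $Q$ has a transitive stabilizer, so $S^{(5,1)}$ does not occur in $Q$, and $\gamma(E^\perp)=0$.

By Schur's Lemma, $\gamma$ multiplies the form by a scalar on each of the two summands, and their images are orthogonal. We compute the scalars. A triangle in $\Ker\partial$ has norm $3$. Its image is $\pm1$ on the six matchings that separate its vertices and $0$ on the others, and so has norm $6$.

Next, let $t$ be $1$ on $135,146,236,245$, $-1$ on their complements, and $0$ elsewhere. Then $\tau t=0$, and $(0,t)$ has norm $-8$. The pairs $12,34,56$ lie in none of these four triples, and every other pair lies in exactly one. If a matching contains $k$ of the other pairs, then
$$
3F(e_1,e_2)=F(e_1,e_2)+F(e_2,e_3)+F(e_3,e_1)
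$$
is a sum of $k$ terms $\pm2$. As $F(e_1,e_2)$ is an integer, it is $\pm2$ if $k=3$ and $0$ otherwise. Eight matchings have $k=3$, so $\gamma(0,t)$ has norm $32$.

Both scalars, $2$ and $-4$, are units. Hence $\gamma$ embeds $E/E^\perp$ in $Q$ as a sublattice of full rank and unit discriminant, which must be $Q$. We have found sequences \eqref{E:monad}, and $d_3=[\wed U]+[T^-]-[Q]=[\omega_3]_3$ for some $\omega_3\in B(\G)$.

\subsection{Patching}
A group is \emph{$p$-hypoelementary} if it has a normal Sylow $p$-subgroup with cyclic quotient. The \emph{mark} of $\omega\in B(\G)$ at $\H$ is its virtual number of $\H$-fixed points. We use two classical results; see \cite[\S\S80--81]{CR}.
\begin{itemize}
\item (Conlon) $[\omega]_p=0$ if and only if the marks of $\omega$ vanish at all $p$-hypoelementary subgroups.
\item (Dress) Let $\ell$ be a prime, and let $O^\ell(\H)$ be the smallest normal subgroup of $\H$ of $\ell$-power index. For each $\H_0\le\G$, some element of $B(\G)\otimes\Z_{(\ell)}$ has mark $1$ at $\H$ if $O^\ell(\H)$ is conjugate to $O^\ell(\H_0)$, and mark $0$ otherwise.
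\end{itemize}

Let $\omega_2\in B(\G)$ be the element ``points $+$ pairs $-\,T-1$'', so that $d_2=[\omega_2]_2$ by (\ref{two}). The elements $\omega_2$, $\omega_3$ and $2\cdot(\text{points})-2$ all have the character of $A\oplus A$, and so have equal marks at cyclic subgroups. The only noncyclic $p$-hypoelementary subgroups of $\S_6$ with $p\ge5$ have order $10$ or $20$. They fix one point, no pair and no element of $T$. By Conlon's Theorem, $d_p=[\omega_2]_p$ for all $p\ne3$.

We claim that some $\epsilon\in B(\G)$ has mark $1$ at each noncyclic $3$-hypoelementary subgroup $\H$, and mark $0$ at each noncyclic $2$- or $5$-hypoelementary subgroup $\H'$. This system of linear equations can be solved over $\Z$ if it can be solved over every $\Z_{(\ell)}$. By Dress's Theorem, it suffices to check that $O^\ell(\H)$ and $O^\ell(\H')$ are never conjugate.

The $2$-elements of $\H'$ generate a noncyclic group, because a $2$-hypoelementary group with cyclic Sylow $2$-subgroup is cyclic. So $O^\ell(\H')$ is noncyclic for odd $\ell$. It cannot be $3$-hypoelementary, since a group that is hypoelementary for two primes is cyclic. Now let $\ell=2$. The normalizers of nontrivial $3$-subgroups of $\S_6$ have order $36$ or $72$, so $O^2(\H)$ is a nontrivial $3$-group. If $O^2(\H')$ were one too, then $\H'$ would be $2$-hypoelementary, and its noncyclic Sylow $2$-subgroup would centralize an element of order $3$. But such an element has a centralizer of order $18$. This proves the claim.

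By Conlon's Theorem, $\omega=\omega_2+\epsilon(\omega_3-\omega_2)$ satisfies $d_p=[\omega]_p$ for every $p$. Lemma \ref{localglobal} now gives $A_5^{\otimes2}\sim A_5^*$, and Theorem \ref{smallstatement} is proved. \hfill$\square$

\subsection{Proof of the Main Theorem}
The lattices in the table are equivalent to $A_{n-1}^{\otimes2}$, by Theorem \ref{smallstatement}, \eqref{E:LL} and (\ref{lattices}). For $n\ge8$, the lower bounds and parts (i) and (iii) are contained in Corollary \ref{statement} and Theorem \ref{oddstatement}.

For $4\le n\le7$, every lattice of rank less than $n-1$ is equivalent to $0$. For $n=4$ this is \cite{Vo}. For $n\ge5$ the action factors through the sign character, so the lattice is a sum of permutation lattices and copies of $\Z^-\sim0$. But $A_{n-1}^{\otimes2}\nsim0$ for $n=5,7$ by \cite{BL}, and $A_{n-1}^{\otimes2}\oplus L\nsim0$ for $n=4,6$ and all $L$ by \cite[Corollary 4.1]{LL}. This completes the table and part (iii). Part (ii) follows from Theorem \ref{smallstatement}, since $r(n)>n-1$ for $n\ge8$. \hfill$\square$

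\end{document}
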